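# A short proof of bounded elementary generation for Chevalley groups over $\mathbb F_q[t]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunyavskiĭ, Plotkin and Vavilov proved that a simply connected Chevalley group of rank at least 2 over $\mathbb F_q[t]$ is boundedly generated by root elements, with a bound independent of $q$. We give a short proof that treats all root systems together and does not assume the case of $\mathrm{SL}_3$. It uses only the textbook structure of Chevalley groups and Dirichlet's theorem for polynomials. As a by-product, their bound for $\mathrm{Sp}_4(\mathbb F_q[t])$ drops from 79 to 39.

## 1. Introduction

Let $\Phi$ be a reduced irreducible root system of rank $r\ge2$, and let $G$ be the simply connected Chevalley group scheme of type $\Phi$. The *root elements* of $G(R)$ are the $x_\gamma(\xi)$ with $\gamma\in\Phi$ and $\xi\in R$. We prove Theorem A of [KPV1] in the following explicit form.

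**Theorem.** *For every prime power $q$, every element of $G(\mathbb F_q[t])$ is a product of at most $27|\Phi|+4r$ root elements.*

### Previous work

Over rings of algebraic integers, bounded elementary generation is due to Carter and Keller [CK] for $\mathrm{SL}_n$, $n\ge3$, and to Tavgen [Ta] for the other types. Over $\mathbb F_q[t]$ it is due to Nica [N] for $\mathrm{SL}_n$, $n\ge 3$. Trost [Tr1] treated all types over function rings by a compactness argument, with a bound depending on $q$. Kunyavskiĭ, Plotkin and Vavilov [KPV1] obtained a bound independent of $q$ for all types. Uniform bounds were then extended to all Dedekind rings of arithmetic type [Tr2, Tr3, KPV2].

The simplest proof of the theorem that I know is that of [KPV1], whose scheme is retained in [KPV2]. It has four parts:

1. Tavgen's reduction to rank 2.
2. Nica's theorem for $\mathrm{SL}_3$.
3. A stability computation in the 7-dimensional representation of $\mathrm G_2$.
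4. A long argument for $\mathrm{Sp}_4$. It extracts square roots using a reciprocity law, passes between the long-root and short-root copies of $\mathrm{SL}_2$ by explicit $4\times4$ computations, and then repeats Nica's argument.

### What is new

Nica's "swindling lemma" moves a factor from one off-diagonal entry of a $2\times2$ matrix to the other, using boundedly many root elements. Its analogue for the long root of $\mathrm{Sp}_4$ moves only squares. This is the reason for the detour in part 4; see [KPV1, §5.3]. Our proof rests on two observations.

**Moving squares is enough** (Proposition 4). Instead of writing a matrix $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ as a quotient of two of its powers, we take one suitable power $M^n=\begin{pmatrix}a'&fb\\fc&d'\end{pmatrix}$ and compare
$$
\begin{pmatrix}a'&b\\f^2c&d'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}a'&f^2b\\c&d'\end{pmatrix}.
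$$
The first matrix is two elementary operations away from $M$. The second is three operations away from a diagonal matrix. They differ by moving the square $f^2$.

**Swindling in every type follows from one identity in $\mathrm{SL}_2$** over the fraction field (Lemma 2). No computation with larger matrices is needed.

These observations bound every fundamental $\mathrm{SL}_2$ at once, and the Bruhat decomposition finishes the proof. Reciprocity laws, Mennicke symbols, stability theorems and Tavgen's reduction are not used.

Several ideas are borrowed. Combining Dirichlet's theorem with the Cayley–Hamilton theorem goes back to [CK]. Swindling, and the splitting $f=f_1f_2$ used below, come from [N]. Versions of Lemma 2 for $\mathrm{SL}_3$ and $\mathrm{Sp}_4$ were proved by direct computation in [N] and [KPV1]. Lemma 1 is Steinberg's argument [S, §8]. Everything we need from these sources is proved below, except for the standard facts in §2.

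For an individual type, stability arguments give better constants than the one in the theorem; for example, [N] gives 41 for $\mathrm{SL}_3$. In §6, which is not needed for the theorem, we add one such argument to improve the bounds of [KPV1] for symplectic groups.

## 2. Standard facts and notation

Let $R$ be a principal ideal domain with fraction field $K$. We view $G$ as a matrix group over $\mathbb Z$. Thus, for a subring $S\subseteq K$, the group $G(S)$ consists of the elements of $G(K)$ with entries in $S$. Let $T\subset B$ be the standard torus and Borel subgroup, and put $N=|\Phi^+|$. Write $\sigma_\beta$ for the reflection in $\beta$, and $[g,h]=ghg^{-1}h^{-1}$.

We use the following facts from [S, §§3, 8].

**(G1)** For each root $\alpha$ there is a homomorphism $\varphi_\alpha\colon\mathrm{SL}_2\to G$, defined over $\mathbb Z$, with
$$
x_\alpha(\xi)=\varphi_\alpha\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\quad
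x_{-\alpha}(\xi)=\varphi_\alpha\begin{pmatrix}1&0\\\xi&1\end{pmatrix},\quad
h_\alpha(u)=\varphi_\alpha\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}.
$$
One has $h_\beta(u)x_\alpha(\xi)h_\beta(u)^{-1}=x_\alpha(u^{\langle\alpha,\beta^\vee\rangle}\xi)$. The element $w_\beta=\varphi_\beta\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ normalises $T$ and conjugates $x_\alpha(\xi)$ to $x_{\sigma_\beta\alpha}(\pm\xi)$.

**(G2)** For $\alpha\ne\pm\beta$, the commutator $[x_\beta(\eta),x_\alpha(\xi)]$ is a product of elements $x_{i\alpha+j\beta}(C_{ij}\xi^i\eta^j)$. Here $i,j\ge1$, $i\alpha+j\beta\in\Phi$ and $C_{ij}\in\mathbb Z$.

**(G3)** Every element of $B(K)$ is uniquely a product $\prod_{\alpha\text{ simple}}h_\alpha(u_\alpha)\prod_{\gamma>0}x_\gamma(\xi_\gamma)$, taken in a fixed order. It lies in $G(R)$ if and only if all $u_\alpha\in R^\times$ and all $\xi_\gamma\in R$. If $\Sigma$ is a closed set of positive roots, then $\prod_{\gamma\in\Sigma}x_\gamma(K)$ is a group. The same statements hold for the negative roots.

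**(G4)** (Bruhat decomposition.) For a simple root $\alpha$, the set $P_\alpha=\varphi_\alpha(\mathrm{SL}_2(K))B(K)$ is a group. Every element of $G(K)$ lies in $P_{\alpha_1}\cdots P_{\alpha_N}$ for some simple roots $\alpha_1,\dots,\alpha_N$, repetitions allowed.

The arithmetic input is the Kornblum–Artin form of Dirichlet's theorem [R, Theorem 4.8].

**(D)** Let $a\in\mathbb F_q[t]$ be nonconstant. Every invertible residue class modulo $a$ contains irreducible polynomials of all sufficiently large degrees.

For $g\in G(R)$, let $\|g\|$ be the least $m$ such that $g$ is a product of an element of $T(R)$ and $m$ root elements of $G(R)$. Put $\|g\|=\infty$ if there is no such $m$. By (G1), multiplication by $T(R)$ does not change $\|g\|$, and
$$
\|gh\|\le\|g\|+\|h\|,\qquad \|g^{-1}\|=\|g\|,\qquad \|w_\beta gw_\beta^{-1}\|=\|g\|.
$$

We also use the following factorisation in $\mathrm{SL}_2(K)$, valid for $a\neq0$:
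$$
\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}1&0\\c/a&1\end{pmatrix}
\begin{pmatrix}a&0\\0&1/a\end{pmatrix}
\begin{pmatrix}1&b/a\\0&1\end{pmatrix}.\tag{1}
$$

## 3. Reduction to $\mathrm{SL}_2$

**Lemma 1.** *Every element of $G(R)$ is a product $g_1\cdots g_Ng_0$, where $g_0\in B(R)$ and $g_i\in\varphi_{\alpha_i}(\mathrm{SL}_2(R))$ for some simple roots $\alpha_1,\dots,\alpha_N$.*

*Proof.* Put $G_\alpha=\varphi_\alpha(\mathrm{SL}_2(R))$. Since $R$ is a principal ideal domain, $\mathrm{SL}_2(R)$ acts transitively on $\mathbb P^1(K)$. So every matrix in $\mathrm{SL}_2(K)$ is a matrix in $\mathrm{SL}_2(R)$ times an upper triangular one. Hence $P_\alpha=G_\alpha B(K)$. As $B(K)P_\alpha=P_\alpha$, we get
$$
P_{\alpha_1}P_{\alpha_2}\cdots P_{\alpha_N}=G_{\alpha_1}P_{\alpha_2}\cdots P_{\alpha_N}=\dots=G_{\alpha_1}\cdots G_{\alpha_N}B(K).
$$
Apply (G4) to an element of $G(R)$. The last factor lies in $G(R)$ because all the others do. ∎

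## 4. Moving a factor across the diagonal

Fix a simple root $\alpha$. For $A\in\mathrm{SL}_2(R)$, write $\|A\|=\|\varphi_\alpha(A)\|$. Choose a positive root $\beta$ such that

- $\{\alpha,\beta\}$ is a base of the root system $\Psi=\Phi\cap(\mathbb Z\alpha+\mathbb Z\beta)$, and
- $k=-\langle\alpha,\beta^\vee\rangle$ equals $1$ or $2$.

Any neighbour of $\alpha$ in the Dynkin diagram will do, unless $\alpha$ is the long simple root of $\mathrm G_2$. In that case take $\beta=\alpha+3\gamma$, where $\gamma$ is the short simple root; then $\Psi$ has type $\mathrm A_2$. In all cases $|\Psi|\le12$.

**Lemma 2.** *Let $a,b,c,d,s\in R$, with $s\ne0$ and $ad-s^kbc=1$. Suppose that $a$ is congruent modulo $s$ to a unit of $R$. Then*
$$
\left\|\begin{pmatrix}a&b\\s^kc&d\end{pmatrix}\right\|\le
\left\|\begin{pmatrix}a&s^kb\\c&d\end{pmatrix}\right\|+|\Psi|.
$$

*Proof.* Let $a\equiv u\pmod s$ with $u\in R^\times$. Multiplying both matrices on the left by $\operatorname{diag}(u^{-1},u)$, we may assume that $a\equiv1\pmod s$. Put
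$$
g=\varphi_\alpha\begin{pmatrix}a&s^kb\\c&d\end{pmatrix},\qquad
g'=\varphi_\alpha\begin{pmatrix}a&b\\s^kc&d\end{pmatrix},
$$
$$
y=x_\beta(1/s),\qquad y'=x_{-\beta}(1/s),\qquad z=x_\beta(s)w_\beta .
$$

*Step 1: an identity.* Conjugation by $h_\beta(s)$ sends $x_{\pm\alpha}(\xi)$ to $x_{\pm\alpha}(s^{\mp k}\xi)$. These elements generate $\varphi_\alpha(\mathrm{SL}_2(K))$, so $g'=h_\beta(s)gh_\beta(s)^{-1}$. Applying $\varphi_\beta$ to
$$
\begin{pmatrix}1&0\\1/s&1\end{pmatrix}\begin{pmatrix}s&0\\0&1/s\end{pmatrix}
=\begin{pmatrix}s&-1\\1&0\end{pmatrix}\begin{pmatrix}1&1/s\\0&1\end{pmatrix}
$$
gives $y'h_\beta(s)=zy$. Therefore $y'g'y'^{-1}=z\,(ygy^{-1})\,z^{-1}$. With $v=[y,g]$ and $v'=[y',g']$, this reads
$$
v'g'=z\,vg\,z^{-1}.\tag{2}
$$

*Step 2: $v$ and $v'$ lie in $G(R)$.* Since $g,g',z\in G(R)$, by (2) it suffices to show that $ygy^{-1}\in G(R)$. If $a=0$, then $s$ is a unit and this is clear. Otherwise $R=R[1/s]\cap R[1/a]$, because $a$ and $s$ are coprime. Certainly $ygy^{-1}\in G(R[1/s])$. By (1),
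$$
g=x_{-\alpha}(c/a)\,h_\alpha(a)\,x_\alpha(s^kb/a),
$$
and conjugation by $y$ keeps each of the three factors in $G(R[1/a])$:

- The first factor commutes with $y$, because no root has the form $j\beta-i\alpha$ with $i,j\ge1$.
- The second is multiplied by $x_\beta\big((1-a^{\langle\beta,\alpha^\vee\rangle})/s\big)$. The parameter lies in $R[1/a]$ because $a\equiv1\pmod s$.
- The third is multiplied by elements $x_{i\alpha+j\beta}\big(C_{ij}(b/a)^is^{ki-j}\big)$ with $i,j\ge1$. Here $ki-j\ge0$, because $\sigma_\beta(i\alpha+j\beta)=i\alpha+(ki-j)\beta$ is a root of $\Psi$ with positive $\alpha$-coefficient.

*Step 3: counting.* The set $\Sigma=\{i\alpha+j\beta\in\Psi: j>0\}$ is a closed set of $|\Psi|/2-1$ positive roots. By (G2), the groups $V^\pm=\prod_{\gamma\in\Sigma}x_{\pm\gamma}(K)$ are normalised by $x_\alpha(K)$ and $x_{-\alpha}(K)$, hence by $g$ and $g'$. Since $y\in V^+$ and $y'\in V^-$, we have $v\in V^+$ and $v'\in V^-$. Step 2 and (G3) give $\|v\|,\|v'\|\le|\Psi|/2-1$. Finally, conjugation by $z$ increases $\|\cdot\|$ by at most 2. So (2) gives $\|g'\|\le\|g\|+|\Psi|$. ∎

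## 5. Proof of the theorem

Now let $R=\mathbb F_q[t]$.

**Lemma 3.** *Let $a,b\in R$ be coprime, with $a$ neither zero nor a unit. Then there exist $c,d\in R$, a unit $u\in R^\times$ and an integer $n\ge1$ such that*
$$
ad-bc=1,\qquad a^n\equiv a\pmod b,\qquad a^n\equiv u\pmod c .
$$

*Proof.* We have $b\ne0$, so $\rho=|(R/bR)^\times|$ is finite. By (D), there is an irreducible $c$ with $bc\equiv-1\pmod a$ whose degree is a prime number $m>\rho$. Put $d=(1+bc)/a$ and $\delta=1+q+\dots+q^{m-1}$.

Let $\ell$ be a prime divisor of $\delta$. Then $q$ has order $m$ or $1$ modulo $\ell$. In the first case $m\mid\ell-1$. In the second case $0\equiv\delta\equiv m\pmod\ell$. In both cases $\ell\ge m>\rho$. Hence $\delta$ is coprime to $\rho$.

Let $n$ be a positive multiple of $\delta$ with $n\equiv1\pmod\rho$. Then $a^n\equiv a\pmod b$. In the field $R/cR$ of order $q^m$ we have $(a^\delta)^{q-1}=a^{q^m-1}=1$. So the residue of $a^\delta$, and hence that of $a^n$, lies in $\mathbb F_q^\times$. ∎

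**Proposition 4.** *In the notation of §4, every $A\in\mathrm{SL}_2(R)$ satisfies*
$$\|A\|\le5+4|\Psi|/k\le53.$$

*Proof.* We start with two remarks on matrices in $\mathrm{SL}_2(R)$.

(a) If $Y$ has first column $(a,c)^{\mathsf T}$ and $a$ is congruent modulo $c$ to a unit of $R$, then $\|Y\|\le3$. Indeed, one row operation makes $a$ a unit, and then (1) applies.

(b) If $A$ and $X$ have first rows $(a,b)$ and $(a',b)$ with $a\equiv a'\pmod b$, then $\|A\|\le\|X\|+2$. Indeed, one column operation makes the first rows equal. Two matrices with the same first row differ by a lower unitriangular factor.

Let $(a,b)$ be the first row of $A$. If $a$ is zero or a unit, then (a) applies to $A$. Otherwise take $c,d,u,n$ from Lemma 3, and put $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. By the Cayley–Hamilton theorem there are $e,f\in R$ with
$$
M^n=eI+fM=\begin{pmatrix}a'&fb\\fc&d'\end{pmatrix},\qquad a'=e+fa,\quad d'=e+fd .
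$$
The matrix $M$ is triangular modulo $b$ and modulo $c$. Hence
$$
a'\equiv a^n\equiv a\pmod b,\qquad a'\equiv a^n\equiv u\pmod c .
$$
Since $a'd'-f^2bc=1$, the matrices
$$
X=\begin{pmatrix}a'&b\\f^2c&d'\end{pmatrix},\qquad Y=\begin{pmatrix}a'&f^2b\\c&d'\end{pmatrix}
$$
lie in $\mathrm{SL}_2(R)$. By (b) and (a),
$$
\|A\|\le\|X\|+2,\qquad\|Y\|\le3 .
$$

If $f=0$, then $a'$ is a unit, so $\|X\|\le3$ and we are done. Suppose $f\ne0$. Modulo $f$ we have $a'\equiv d'$ and $a'd'\equiv1$, so $f$ divides $(a'-1)(a'+1)$. Put $f_1=\gcd(f,a'-1)$ and $f_2=f/f_1$. Then
$$
a'\equiv1\pmod{f_1},\qquad a'\equiv-1\pmod{f_2}.
$$
Starting from $Y$, apply Lemma 2 exactly $2/k$ times with $s=f_1$, and then $2/k$ times with $s=f_2$. The diagonal entries do not change, and the factor $f_1^2f_2^2=f^2$ crosses the diagonal. So we arrive at $X$, and $\|X\|\le\|Y\|+4|\Psi|/k$. ∎

**Proof of the theorem.** Let $g\in G(R)$. Lemma 1, Proposition 4 and (G3) give
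$$\|g\|\le53N+N=27|\Phi|.$$
It remains to account for the torus factor. By (G3), it is a product of $r$ elements $h_\alpha(u)$ with $u\in R^\times$. Two row operations change the first column of $\operatorname{diag}(u,u^{-1})$ to $(u,1)^{\mathsf T}$ and then to $(1,1)^{\mathsf T}$. By (1), the result is a product of two elementary matrices. So each $h_\alpha(u)$ is a product of four root elements, and $g$ is a product of at most $27|\Phi|+4r$ root elements. ∎

## 6. Complements

### Symplectic groups

**Corollary 5.** *For $r\ge2$, every element of $\mathrm{Sp}_{2r}(\mathbb F_q[t])$ is a product of at most $3r^2+5r+17$ root elements.*

This gives 39 for $\mathrm{Sp}_4$ and 59 for $\mathrm{Sp}_6$. The bounds stated in [KPV1] are 79 and 72.

*Proof.* We first recall the standard reduction from $\mathrm{Sp}_{2r}$ to $\mathrm{Sp}_{2r-2}$. Let $(v_1,\dots,v_r,v_{-r},\dots,v_{-1})^{\mathsf T}$ be the first column of a symplectic matrix. For $j\ne\pm i$, a short root element adds $\xi v_j$ to $v_i$ and $\pm\xi v_{-i}$ to $v_{-j}$. A long root element adds $\xi v_{-i}$ to $v_i$.

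Let $D=\gcd(v_j:j\ne\pm1)$. If $D=0$, add $v_1$ to $v_2$. Otherwise add $\xi v_1$ to $v_{-1}$, where $\xi$ is the product of the primes dividing $D$ but not $v_{-1}$. After this one operation, the entries other than $v_1$ generate $R$.

Next, $2r-2$ short root elements make $v_1\equiv1\pmod{v_{-1}}$, since they leave the other entries unchanged modulo $v_{-1}$. One long root element then makes $v_1=1$. Finally, $2(2r-1)$ operations clear the rest of the first column and first row. The resulting symplectic matrix fixes the first and last basis vectors, so it lies in $\mathrm{Sp}_{2r-2}(R)$. We have used $6r-2$ operations.

By iteration, $\sum_{j=2}^r(6j-2)=3r^2+r-4$ operations bring any matrix into $\varphi_\alpha(\mathrm{SL}_2(R))$, where $\alpha$ is the long simple root. For this root $|\Psi|=8$ and $k=2$, so Proposition 4 gives $\|A\|\le21$. The torus factor contributes at most $4r$ more root elements. ∎

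### Other rings

Apart from Lemma 3, the proofs use only that $R$ is a principal ideal domain.

**Laurent polynomials.** Let $R=\mathbb F_q[t,t^{-1}]$. Every nonzero proper ideal is generated by a nonconstant polynomial $a_0$ prime to $t$, and $R/a_0R=\mathbb F_q[t]/(a_0)$. The proof of Lemma 3 therefore applies unchanged. So the theorem and Corollary 5 hold over this ring with the same bounds.

**The integers.** Let $(a,b)$ be the first row of $A\in\mathrm{SL}_2(\mathbb Z)$. One column operation makes $a$ odd. By Dirichlet's theorem, a second makes $b$ a prime with $b\equiv3\pmod4$. Then $\rho=(b-1)/2$ is odd. Choose a prime $c$ with
$$c\equiv3\pmod4,\qquad bc\equiv-1\pmod{a\rho}.$$
Since $b\equiv1\pmod\rho$, the odd number $\delta=(c-1)/2$ is congruent to $-1$ modulo $\rho$. Hence it is coprime to $b-1$. A positive multiple $n$ of $\delta$ with $n\equiv1\pmod{b-1}$ satisfies $a^n\equiv a\pmod b$ and $a^n\equiv\pm1\pmod c$. This is the conclusion of Lemma 3.

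Thus Proposition 4 holds over $\mathbb Z$ with its bound increased by 2. We recover Tavgen's theorem for $G(\mathbb Z)$, with the bound $28|\Phi|+4r$ in general and the bound 41 for $\mathrm{Sp}_4(\mathbb Z)$.
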